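# A short proof of two-part e-positivity for all (3+1)-free posets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that the coefficient of $e_ne_k$ in the chromatic symmetric function of the incomparability graph of a (3+1)-free poset is nonnegative. The proof rests on one inclusion of down-sets. It applies directly to every (3+1)-free poset, with no reduction to unit interval orders.

## 1. Introduction

Let $P$ be a finite poset with strict order $\prec$. It is *(3+1)-free* if no element is incomparable to all three elements of a three-element chain. Stanley's chromatic symmetric function [St] of its incomparability graph is

$$X_P=\sum_{\kappa}\prod_{a\in P}x_{\kappa(a)}=\sum_\lambda c_\lambda e_\lambda ,$$

where $\kappa:P\to\{1,2,\dots\}$ runs over the colourings in which every colour class is a chain.

A *path* is a word $w_1\cdots w_m$ of distinct elements of $P$ with $w_{i+1}\not\prec w_i$ for $1\le i<m$. Following [RS], a path is an *Escher* if also $w_1\not\prec w_m$. Every cyclic rotation of an Escher is an Escher. Let $E_m$ be the number of Eschers of length $m$. Let $E_{n,k}$ be the number of ordered pairs of disjoint Eschers of lengths $n$ and $k$.

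**Theorem.** *Let $n\ge k\ge1$, and let $P$ be a (3+1)-free poset with $N=n+k$ elements. Then*

$$E_{n,k}\ge E_N\qquad\text{and}\qquad c_{(n,k)}=\frac{E_{n,k}-E_N}{1+\delta_{n,k}}\ge 0 .$$

Since $E_nE_k\ge E_{n,k}$, this contains the main theorem of Rok and Szenes [RS, Theorem 4.1], which concerns unit interval orders with $n>k$.

### Previous results

For unit interval orders, $c_{(n,k)}\ge0$ was proved independently by Abreu and Nigro [AN] and by Rok and Szenes [RS]. Siegl [Si] had introduced the objects now called Eschers and treated partitions with equal parts.

Hikita [H] then proved $c_\lambda\ge0$ for every $\lambda$, settling the Stanley–Stembridge conjecture. Further proofs and refinements appear in [GMRWW], [HHKKO] and [V], and the Shareshian–Wachs $q$-analogue is proved in [O]. Most recently, Mangudy Venkata Ganesh and Nguyen [MN] proved the two-row case of Stembridge's more general conjecture on monomial characters. These proofs reach general (3+1)-free posets through Guay-Paquet's reduction [GP] to unit interval orders.

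### What is borrowed and what is new

The positivity statement is known, and the contribution here is the proof. Two of its ideas come from earlier work:

- Cutting out the first suitable block of $k$ letters, and recording its positions modulo $k$, is the construction of [RS].
- Rooting the cycles and adding two rooted inequalities with weights $n$ and $k$ underlies [AN, Theorems 1.7 and 1.9], where the root is a fixed extreme interval.

The new ingredients are to let the root be *any* minimal element, which the cut may change, and to control the cut by the single inclusion (2) below. They simplify the proof in three ways.

1. **The case analysis disappears.** The proof in [RS] uses a trichotomy for blocks, two kinds of "pure" sequences, an existence proposition for the cut, and four impossible cycles of inequalities covering an ordinary and an exceptional case. Here the cut exists trivially, and (2) shows both that it is valid and that it can be undone.
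2. **No reduction or model is needed.** We use neither [GP] nor a representation by intervals. Nor do we need the limiting argument and wiring diagrams of [MN], or the algebraic machinery of the proofs for general $\lambda$. To my knowledge, this is the first proof for all two-part partitions that works directly with all (3+1)-free posets.
3. **The argument is self-contained.** The only outside fact about symmetric functions that it uses is Newton's identity.

Sections 2 and 3 are the complete proof. Section 4 recovers the explicit injective form of the result of [RS].

## 2. The inequality

Write $D(a)=\{z\in P:z\prec a\}$. As in Gasharov's work [Ga], we use (3+1)-freeness in the following form:

$$a\prec b\ \text{ and }\ c\not\prec b\quad\Longrightarrow\quad D(a)\subseteq D(c). \tag{1}$$

Indeed, if $z\prec a$ and $z\not\prec c$, then $c$ is incomparable to each element of the chain $z\prec a\prec b$.

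Call a path *grounded* if its last letter is minimal in $P$. A grounded path is automatically an Escher.

**Lemma.** *For any $n,k\ge1$, the grounded paths $w$ of length $n+k$ inject into the disjoint pairs $(u,v)$ in which $u$ is a grounded path of length $n$ and $v$ is an Escher of length $k$.*

*Proof.* Let $w_j\cdots w_{j+k-1}$ be the first block of $k$ consecutive letters of $w$ that is an Escher. There is one, with $j\le n+1$, because the last block is grounded. Delete this block to obtain

$$u=w_1\cdots w_{j-1}\,w_{j+k}\cdots w_{n+k}.$$

Let $(v_i)_{i\in\mathbb Z}$ be the $k$-periodic sequence with $v_i=w_i$ for $j\le i<j+k$. Then $v=v_1\cdots v_k$ is a rotation of the block, so it is an Escher.

For $1\le i<j$ we have $w_i\prec w_{i+k-1}$ by the choice of $j$, and $w_{i+k}\not\prec w_{i+k-1}$ because $w$ is a path. So (1) gives

$$D(w_i)\subseteq D(w_{i+k})\qquad(1\le i<j). \tag{2}$$

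*The word $u$ is a grounded path.* This is clear if $j=1$. Otherwise $D(w_{j-1})\subseteq D(w_{j+k-1})$ by (2). The larger set omits $w_{j+k}$ if $j\le n$, and is empty if $j=n+1$. The same therefore holds for $D(w_{j-1})$, as required.

*The pair $(u,v)$ determines $w$.* Iterating (2) until the index lands in the block gives $D(w_i)\subseteq D(v_i)$ for $1\le i<j+k$. Hence

$$u_i=w_i\in D(w_{i+k-1})\subseteq D(v_{i+k-1})=D(v_{i-1})\qquad(1\le i<j).$$

On the other hand, if $j\le n$, then $u_j=w_{j+k}\not\prec w_{j+k-1}=v_{j-1}$. Thus $j$ is the first $i\in\{1,\dots,n\}$ with $u_i\not\prec v_{i-1}$, or $n+1$ if there is none. So $(u,v)$ determines $j$, and with it

$$w=u_1\cdots u_{j-1}\,v_j\cdots v_{j+k-1}\,u_j\cdots u_n.\qquad\square$$

**Proof that $E_{n,k}\ge E_N$.** Let $\mu\ge1$ be the number of minimal elements of $P$, and let $\mu(u)$ be the number of them that occur in a word $u$. An Escher $u$ of length $m$ has $m$ distinct rotations, of which exactly $\mu(u)$ are grounded. So the Lemma, applied to $(n,k)$ and to $(k,n)$, gives

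$$\frac{\mu}{N}E_N\le\sum_{(u,v)}\frac{\mu(u)}{n},\qquad\qquad \frac{\mu}{N}E_N\le\sum_{(u,v)}\frac{\mu(v)}{k},$$

where both sums run over the pairs counted by $E_{n,k}$. Multiply the first inequality by $n$ and the second by $k$, and add. Since $\mu(u)+\mu(v)=\mu$, the result is $\mu E_N\le\mu E_{n,k}$. $\square$

## 3. The coefficient

The formula for $c_{(n,k)}$ follows from a standard power-sum expansion of $X_P$ (see [SS], [St], [C]). We include a derivation, valid for every poset.

Let $A$ be the $P\times P$ matrix with $A_{ab}=0$ if $b\prec a$, and $A_{ab}=1$ otherwise. For $S\subseteq P$, the principal minor $\det A_S$ is $1$ if $S$ is a chain and $0$ otherwise. Indeed, two minimal elements of $S$ give two equal rows. A unique minimal element is the least element, so its column is zero apart from a $1$ on the diagonal, and we delete it and use induction.

We may therefore sum over *all* colourings $\kappa$ and expand the determinants:

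$$X_P=\sum_\kappa\ \prod_{i}\det A_{\kappa^{-1}(i)}\prod_{a\in P}x_{\kappa(a)}=\sum_\sigma\ \prod_{C\text{ a cycle of }\sigma}(-1)^{|C|-1}p_{|C|}. \tag{3}$$

Here $\sigma$ runs over the permutations of $P$ with $\sigma(a)\not\prec a$ for all $a$, that is, those whose cycles are Eschers up to rotation. The power sums $p_m=\sum_i x_i^m$ arise from summing over the colourings that are constant on each cycle.

Newton's identity $\sum_{m\ge1}(-1)^{m-1}p_mt^m/m=\log(1+e_1t+e_2t^2+\cdots)$ gives

$$(-1)^{m-1}p_m=m\Big(e_m-\frac12\sum_{i=1}^{m-1}e_ie_{m-i}+\cdots\Big),$$

where each omitted term is a product of at least three $e$'s. The factor $m$ counts the choices of a first letter in an $m$-cycle.

Now collect the products of exactly two $e$'s in (3). Permutations with one cycle contribute $-\frac12E_N\sum_i e_ie_{N-i}$. Those with two cycles contribute $\frac12\sum_i E_{i,N-i}\,e_ie_{N-i}$, since the two cycles can be ordered in two ways. The others contribute nothing. The total is

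$$\frac12\sum_{i=1}^{N-1}\big(E_{i,N-i}-E_N\big)\,e_ie_{N-i}.$$

Since $E_{n,k}=E_{k,n}$, the coefficient of $e_ne_k$ is $(E_{n,k}-E_N)/(1+\delta_{n,k})$. This completes the proof of the Theorem. $\square$

## 4. Two remarks

**An explicit injection for unit interval orders.** Rok and Szenes also refine their inequality to an explicit injection from Eschers of length $N$ to pairs of Eschers of lengths $n$ and $k$. The Lemma yields such an injection as well.

Let $P$ be a unit interval order with $N$ elements, and fix a leftmost interval $r$. Then $r$ is minimal and lies below every nonminimal element. If a path $w$ of length $N$ ends in $r$, it follows that $w_{N-1}$ is minimal. Hence $j\le n$ in the Lemma, and $u$ also ends in $r$.

Take any Escher of length $N$, let $s$ be the position of $r$ in it, and rotate it so that $r$ is last.

- If $s\le n$, apply the Lemma, and rotate the resulting grounded path of length $n$ to put $r$ in position $s$.
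- If $s>n$, apply the Lemma with $n$ and $k$ exchanged, and rotate the resulting grounded path of length $k$ to put $r$ in position $s-n$. List this word second.

Either way we obtain disjoint Eschers of lengths $n$ and $k$ whose concatenation has $r$ in position $s$. This determines $s$, so the rotations can be undone, and the map is injective by the Lemma.

**Why the root may change.** Let $P=\{a,b,c,d\}$ have only the relations $a\prec b$ and $c\prec d$. It is (3+1)-free but is not a unit interval order. For $n=1$ and $k=3$, the map in the Lemma is the bijection

$$\begin{aligned}
bcda&\mapsto(a,\,bcd), & dbca&\mapsto(a,\,dbc), & adbc&\mapsto(a,\,cdb),\\
dabc&\mapsto(c,\,dab), & bdac&\mapsto(c,\,bda), & cbda&\mapsto(c,\,abd).
\end{aligned}$$

In the last column the cut removes the last letter, and the other minimal element takes its place. Allowing this is what lets the proof cover all (3+1)-free posets.
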